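# A short proof of the container theorem for induced subgraphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrishami, Chudnovsky, Pilipczuk, Rzążewski and Seymour proved that a maximum-weight induced subgraph of treewidth less than $k$ can be found in time $n^{O(k)}$ in graphs with no hole of length at least six and no extended $C_5$. We give a short, self-contained proof. It replaces the lifting machinery for potential maximal cliques by one extremal choice, and the case analysis for minimal separators by two applications of one lemma. It also yields a slightly stronger container theorem.

## 1. Introduction

A *hole* is an induced cycle of length at least four. An *extended $C_5$* is a hole of length five together with one more vertex, adjacent to exactly one vertex or exactly two consecutive vertices of the hole. Let $\mathcal C$ be the class of graphs with no hole of length at least six and no induced extended $C_5$.

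**Theorem 1** ([1, Theorem 1.3]). *Given an $n$-vertex graph $G\in\mathcal C$, weights $w:V(G)\to\mathbb N$ and an integer $k$, one can find a maximum-weight induced subgraph of $G$ of treewidth less than $k$ in time $n^{O(k)}$.*

Taking $k=1$ solves Maximum Weight Independent Set in graphs with no hole of length at least five. Taking $k=2$ solves Feedback Vertex Set in $P_5$-free graphs.

### Previous work

Bouchitté and Todinca [4, 5] introduced potential maximal cliques (PMCs). Fomin and Villanger [11] solved the problem of Theorem 1, for fixed $k$, in time polynomial in $n$ and the number of PMCs. Graphs in $\mathcal C$ can have exponentially many PMCs. Lokshtanov, Vatshelle and Villanger [14] overcame this obstacle for independent sets in $P_5$-free graphs, and Grzesik, Klimošová, Pilipczuk and Pilipczuk [13] did so in $P_6$-free graphs.

Abrishami et al. [1] proved Theorem 1 by listing *containers*: supersets of PMCs that contain no additional vertices of the solution. Later polynomial-time algorithms cover $P_6$-free graphs [7] and $P_7$-free graphs of bounded clique number [6], but neither class contains $\mathcal C$. The algorithm of [12] covers all graphs with no sufficiently long holes, but takes quasi-polynomial time. I know of no previous proof of Theorem 1 other than that of [1]. Statement numbers and comparisons below refer to its arXiv version of March 2020.

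### What is new

The contribution is a simpler proof of Theorem 1, through the following statement. Here $\omega(F)$ is the clique number of $G[F]$.

**Theorem 2.** *Given an $n$-vertex graph $G\in\mathcal C$ and $k\ge1$, one can compute in time $n^{O(k)}$ a family $\mathcal A$ of at most $(n+1)^{8k+34}$ vertex sets with the following property. For every PMC $\Omega$ and every $F\subseteq V(G)\setminus\Omega$ with $\omega(F)\le k$, some $A\in\mathcal A$ contains $\Omega$ and is disjoint from $F$.*

This strengthens [1, Theorem 1.6], which assumes that $G[F]$ is $k$-colourable and uses $O(n^{8k+60})$ sets. There are three simplifications.

1. **No lifting of PMCs.** The proof in [1] classifies PMCs as pure or impure using a strengthened separator theorem. It then recovers the pure ones with survival sequences and the PMC Lifting Lemma of [13]. We ask only whether every two vertices of $\Omega$ have a common neighbour in $F$. If they do, one extremal choice gives an explicit formula for $\Omega$.

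2. **One side of a separator at a time.** We construct a one-sided container and intersect two of them. This removes the primitive separators, the twelve-vertex profiles and their ambiguity cases. A second application of the dominating-clique lemma replaces the separate lemma on nested neighbourhoods.

3. **A shorter algorithmic step.** The dynamic program becomes a single exchange rule. The tree decomposition it needs is obtained directly, without the completion-extension lemma of [11].

Several ideas are retained from [1]: containers, the "measuring set" behind the set $Y$ in Lemma 4, the shape of the container in Case 1, and tie-breaking among optimal solutions. Lemma 3 condenses [1, Lemmas 3.2–3.4]. Lemma 5 condenses [1, Lemmas 4.1–4.2], which build on [8]. All of this is proved here in full.

### Conventions and standard facts

Throughout, $G\in\mathcal C$ has vertex set $V=\{v_1,\dots,v_n\}$. We assume $n\ge2$ and $k\ge1$, as the other cases are trivial. As in [1], arithmetic on weights has unit cost.

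For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Components are vertex sets, and connected sets are nonempty. Two sets are *anticomplete* if they are disjoint and no edge joins them. A path *through* $X$ has all its internal vertices in $X$; it may be a single edge. A graph is *chordal* if it has no hole.

We use three textbook facts [3, 9] and one classical algorithm [2].

- **(T1)** In a tree decomposition with tree $\mathcal T$, every clique lies in a bag. If a connected set $D$ avoids the bag of a node $t$, then all nodes whose bags meet $D$ lie in one component of $\mathcal T-t$.
- **(T2)** Turning every bag of a tree decomposition into a clique gives a chordal graph. An $n$-vertex chordal graph has a tree decomposition with at most $n$ nodes whose bags are its maximal cliques, each occurring once.
- **(T3)** Gluing two chordal graphs along a clique gives a chordal graph.
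- **(T4)** One can decide in time $n^{O(k)}$ whether a graph with at most $n$ vertices has treewidth less than $k$.

## 2. One-sided containers

**Lemma 3.** *Let $L,R$ be anticomplete connected sets, and let $S=N(L)\cap N(R)$. There is a nonempty clique $Z\subseteq L$ with $S\subseteq N(Z)$. Moreover, either $|Z|=1$, or there are $a\in Z$ and a pair $B$ of adjacent vertices such that*
$$B\text{ is anticomplete to }Z\setminus\{a\}\qquad\text{and}\qquad S\subseteq N(a)\cup N(B).$$

*Proof.* Let $Z\subseteq L$ be a minimal connected set with $S\subseteq N(Z)$, and assume $|Z|\ge2$. Choose $a,a'\in Z$ at maximum distance in $G[Z]$. Deleting either one leaves $G[Z]$ connected. By minimality, there are $b,b'\in S$ whose only neighbours in $Z$ are $a$ and $a'$, respectively. Let $r\in R$ be a neighbour of $b$, and put $B=\{b,r\}$. Then $B$ is anticomplete to $Z\setminus\{a\}$.

Let $s\in S\setminus N(a)$, and let $P$ be a shortest $a$–$s$ path through $Z$. Call its first three vertices $a,z,t$, where possibly $t=s$. We claim that $t$ has a neighbour in $B$.

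Suppose not. The edge $ba$, the path $P$ and a shortest $s$–$b$ path through $R$ form an induced cycle. This cycle contains the induced path $bazt$, so its length is at least five. Since $G\in\mathcal C$, it is a five-cycle $baztq$. The vertex $r$ is adjacent to $b$ and to none of $a,z,t$; in particular, $r\ne q$. Thus the cycle and $r$ form an extended $C_5$, a contradiction.

The claim implies $t\notin Z\setminus\{a\}$. Hence $t=s$ and $s\in N(B)$, which proves $S\subseteq N(a)\cup N(B)$. Taking $s=b'$ forces $z=a'$, so $a$ and $a'$ are adjacent. As they are at maximum distance in $G[Z]$, the set $Z$ is a clique. ∎

Call a set *basic* if it has the form
$$W=N(a)\cup\bigl(N(B)\cap N(Y)\bigr),\qquad Y=N[a']\setminus N(B\cup K),\tag{1}$$
where $a,a'\in V$ and $B,K\subseteq V$ with $|B|\le2$ and $|K|\le k$. There are fewer than $(n+1)^{k+4}$ basic sets.

**Lemma 4.** *Let $L,R,S$ be as in Lemma 3, and let $F\subseteq V$ satisfy $\omega(F)\le k$. Some basic set $W$ satisfies $S\subseteq W$ and $W\cap F\subseteq N[L]$.*

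*Proof.* Apply Lemma 3. If $Z=\{a\}$, take $W=N(a)$, which is basic with $B=\emptyset$. Otherwise take $a$ and $B$ from the lemma, choose $a'\in Z\setminus\{a\}$, and put
$$J=(F\setminus N[L])\cap N(B).$$
The set $B\cup J$ is connected and anticomplete to $Z\setminus\{a\}$. Therefore
$$Y:=N[a']\setminus N(B\cup J)$$
is anticomplete to $B\cup J$. It contains $Z\setminus\{a\}$, because $Z$ is a clique.

Apply Lemma 3 again, now to $B\cup J$ and $\{a'\}$. It gives a clique $Z'\subseteq B\cup J$ with $N(B\cup J)\cap N(a')\subseteq N(Z')$. Put $K=Z'\cap J$. This is a clique in $F$, so $|K|\le k$. Since $Z'\subseteq B\cup K\subseteq B\cup J$, we have $Y=N[a']\setminus N(B\cup K)$. Thus $W=N(a)\cup(N(B)\cap N(Y))$ is basic.

A vertex of $S\setminus N(a)$ lies in $N(B)$, hence outside $Y$, and has a neighbour in $Z\setminus\{a\}\subseteq Y$. So $S\subseteq W$.

A vertex of $F\setminus N[L]$ is not in $N(a)$. If it is in $N(B)$, then it is in $J$, and hence not in $N(Y)$. So $W\cap F\subseteq N[L]$. ∎

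## 3. Potential maximal cliques

A set $\Omega\subseteq V$ is a *PMC* if the following hold.

- **(P1)** Every two distinct nonadjacent vertices of $\Omega$ lie in $N(D)$ for some component $D$ of $G-\Omega$.
- **(P2)** No component $D$ of $G-\Omega$ has $N(D)=\Omega$.

By [4] this is equivalent to the usual definition, but our proofs do not need the equivalence. Note that (P2) implies $\Omega\ne\emptyset$.

Say that a component $D$ of $G-\Omega$ *sees* the vertices and subsets of $N(D)$. For $x\in\Omega$, let $R_x$ consist of $x$ and all components that see $x$. The set $R_x$ is connected and is anticomplete to every component that does not see $x$. By (P1), $\Omega\setminus\{x\}\subseteq N(R_x)$. Choosing $x\in\Omega\setminus N(D)$ by (P2), we obtain:

- **(P3)** For every component $D$ of $G-\Omega$, there is a connected set $R$ anticomplete to $D$ with $N(D)\subseteq N(R)$.

**Lemma 5.** *Let $\Omega$ be a PMC and $x\in\Omega$. There is a collection of at most two components of $G-\Omega$, each seeing $x$, whose neighbourhoods cover $\Omega\setminus N[x]$.*

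*Proof.* Assume $\Omega\not\subseteq N[x]$. By (P1), some component $D_0$ sees $x$. Put $M_0=\Omega\setminus(N[x]\cup N(D_0))$. It suffices to find a component that sees $M_0\cup\{x\}$.

Suppose there is none, and choose a minimal $M\subseteq M_0$ such that no component sees $M\cup\{x\}$. The existence of $D_0$ and (P1) give $|M|\ge2$. By minimality, for each $y\in M$ some component $D_y$ sees every vertex of $M\cup\{x\}$ except $y$. These components are distinct from each other and from $D_0$.

Suppose $y,z\in M$ are adjacent. The edge $yz$, a shortest $x$–$y$ path through $D_z$ and a shortest $x$–$z$ path through $D_y$ form a hole of length at least five. A neighbour of $x$ in $D_0$ has no other neighbour on this hole. This is impossible in $\mathcal C$, so $M\cup\{x\}$ is independent.

If $|M|\ge3$, take any three vertices of $M$. If $|M|=2$, take the three vertices of $M\cup\{x\}$, and use (P1) to choose a component $D_x$ that sees $M$; it does not see $x$, by the choice of $M$. In either case we have an independent triple such that, for each of its vertices $p$, the component $D_p$ sees the other two but not $p$. Shortest paths through these three components form a hole of length at least six, a contradiction. ∎

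## 4. Proof of Theorem 2

Let $\mathcal A$ consist of all sets of the following two types.

- **Type 1.** The union of $N[x]\cap N[y]$, for some $x,y\in V$, and at most four sets of the form $W\cap W'$ with $W,W'$ basic.
- **Type 2.** The set $N(U\cup D)$, specified by an index $j$ and two sets $T,T'\subseteq V$ of size at most $2k+1$ with $v_j\notin N[T']$. Here $U$ is the union of the components of $G-N[T]$ that meet $\{v_1,\dots,v_{j-1}\}$, and $D$ is the component of $G-N[T']$ containing $v_j$.

These sets can be listed in time $n^{O(k)}$. Their number is at most
$$n^2(n+1)^{8(k+4)}+n(n+1)^{4k+2}\le(n+1)^{8k+34}.$$
Now fix a PMC $\Omega$ and a set $F\subseteq V\setminus\Omega$ with $\omega(F)\le k$.

**Case 1: some $x,y\in\Omega$, possibly equal, have no common neighbour in $F$.**

The set $N[x]\cap N[y]$ is disjoint from $F$. By Lemma 5, applied to $x$ and to $y$, the rest of $\Omega$ is covered by the neighbourhoods of at most four components of $G-\Omega$.

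For each such component $D$, take $R$ from (P3). Apply Lemma 4 to $(D,R)$ and to $(R,D)$. We obtain basic sets $W,W'$, both containing $N(D)$, with
$$W\cap W'\cap F\subseteq N[D]\cap N[R]=N(D)\subseteq\Omega.$$
Since $F$ is disjoint from $\Omega$, it is disjoint from $W\cap W'$. Hence a set of Type 1 contains $\Omega$ and is disjoint from $F$.

**Case 2: all $x,y\in\Omega$, equal or not, have a common neighbour in $F$.**

We show that $\Omega$ itself is of Type 2.

First, $\Omega$ is a PMC of the graph $G'=G[\Omega\cup F]\in\mathcal C$. Indeed, common neighbours give (P1), and (P2) holds because each component of $G[F]$ lies in a component of $G-\Omega$.

Fix $x\in\Omega$. Lemma 5, applied in $G'$, gives at most two components of $G[F]$, each containing a neighbour of $x$, whose neighbourhoods cover $\Omega\setminus N[x]$. By (P3) and Lemma 3, also applied in $G'$, each of these components contains a clique with the same neighbours in $\Omega$ as the whole component. These cliques lie in $F$, so each has at most $k$ vertices. Together with $x$ they form a set $T_x$ satisfying, in $G$,
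$$|T_x|\le2k+1,\qquad \Omega\subseteq N[T_x],\qquad T_x\subseteq R_x.$$
This has two consequences.

- **(a)** Every component of $G-N[T_x]$ lies in a component of $G-\Omega$.
- **(b)** Every component of $G-\Omega$ that does not see $x$ is a component of $G-N[T_x]$. Indeed, it is anticomplete to $R_x\supseteq T_x$, and its neighbourhood lies in $\Omega\subseteq N[T_x]$.

Let $U_i$ be the union of the components of $G-\Omega$ that meet $\{v_1,\dots,v_i\}$. We have $N(U_0)=\emptyset$. We also have $N(U_n)=\Omega$, since every vertex of $\Omega$ has a neighbour in $F$. Choose the least $j$ with $N(U_j)=\Omega$. Then $v_j$ lies in a component $D$ of $G-\Omega$, and
$$\Omega=N(U_{j-1}\cup D).$$
Choose $x\in\Omega\setminus N(U_{j-1})$ by the minimality of $j$, and $y\in\Omega\setminus N(D)$ by (P2).

No component contained in $U_{j-1}$ sees $x$. By (b), each of them is a component of $G-N[T_x]$, and it meets $\{v_1,\dots,v_{j-1}\}$. Conversely, by (a), every component of $G-N[T_x]$ that meets $\{v_1,\dots,v_{j-1}\}$ lies in $U_{j-1}$. Finally, by (b) for $y$, the set $D$ is the component of $G-N[T_y]$ containing $v_j$. Thus $\Omega$ is the set of Type 2 specified by $j,T_x,T_y$. ∎

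## 5. Proof of Theorem 1

**Lemma 6.** *If $G[X]$ has treewidth less than $k$, then $G$ has a tree decomposition with at most $n$ nodes in which every bag is a PMC containing at most $k$ vertices of $X$.*

*Proof.* The construction extends the one used for independent sets in [14]. Take a tree decomposition of $G[X]$ of width less than $k$, add $V\setminus X$ to every bag, and turn all bags into cliques. By (T1) and (T2), this gives a chordal supergraph $H_0$ of $G$ in which every clique has at most $k$ vertices of $X$.

Let $H$ be an edge-minimal chordal graph with $G\subseteq H\subseteq H_0$. Take the decomposition of $H$ into maximal cliques given by (T2). It is a tree decomposition of $G$, and it remains to show that each bag $\Omega$ is a PMC of $G$.

Suppose (P1) fails for $x,y\in\Omega$. Start with the chordal graph $H[\Omega]-xy$. For each component $D$ of $G-\Omega$, glue on the chordal graph $H[N_G[D]]$ along $N_G(D)$. This set is a clique in both graphs, because it does not contain both $x$ and $y$. By (T3) the result is chordal. It contains $G$ and is contained in $H-xy$, contradicting the minimality of $H$.

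For (P2), let $D$ be a component of $G-\Omega$. By (T1), all bags meeting $D$ lie in one branch of the tree at $\Omega$. Let $\Omega'$ be the bag adjacent to $\Omega$ in that branch. Every vertex of $N_G(D)$ occurs both in $\Omega$ and in that branch, so $N_G(D)\subseteq\Omega\cap\Omega'\subsetneq\Omega$. ∎

### The algorithm

Replace $w(v_i)$ by $2^nw(v_i)+2^{i-1}$. Distinct sets now have distinct weights, and an optimum for the new weights is an optimum for the old ones. Compute the family $\mathcal A$ of Theorem 2.

A *state* is a pair $\sigma=(A,Q)$ with $A\in\mathcal A$, $Q\subseteq A$ and $|Q|\le k$. A set $P\subseteq V$ *fits* $\sigma$ if $P\cap A=Q$ and $G[P]$ has a tree decomposition of width less than $k$ with $Q$ inside a bag. This can be tested by applying (T4) to $G[P]$ with $Q$ turned into a clique.

For each state $\sigma=(A,Q)$, store a set $P_\sigma$ that fits $\sigma$, initially $Q$. Perform $n$ rounds of the following rule, and then output the heaviest stored set.

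> For every state $\sigma=(A,Q)$, every component $D$ of $G-A$ and every state $\tau$, replace $P_\sigma$ by $(P_\sigma\setminus D)\cup(P_\tau\cap D)$ if this set fits $\sigma$ and is heavier than $P_\sigma$.

The running time is $|\mathcal A|^2n^{O(k)}=n^{O(k)}$.

### Correctness

We first record an exchange property.

**(E)** *If $P$ and $P'$ fit $(A,Q)$, and $D$ is a component of $G-A$, then $(P\setminus D)\cup(P'\cap D)$ fits $(A,Q)$.*

Indeed, the sets $P\setminus D$ and $Q\cup(P'\cap D)$ intersect in $Q$. No edge joins their parts outside $Q$, because $N(D)\cap P\subseteq A\cap P=Q$. Restrict the two given decompositions to these sets, and join them by an edge between bags containing $Q$.

Let $X$ be the unique optimal vertex set. Take the tree decomposition $(\mathcal T,(\Omega_t))$ given by Lemma 6, and put $Q_t=X\cap\Omega_t$. By (T1), $\omega(X)\le k$. Theorem 2 with $F=X\setminus\Omega_t$ therefore gives $A_t\in\mathcal A$ with
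$$\Omega_t\subseteq A_t\qquad\text{and}\qquad X\cap A_t=Q_t.$$
The sets $Q_t$ form a tree decomposition of $G[X]$ of width less than $k$, so $X$ fits every state $\sigma_t=(A_t,Q_t)$. Write $P_t$ for $P_{\sigma_t}$. At all times $P_t$ agrees with $X$ on $A_t$, meaning that $P_t\cap A_t=X\cap A_t$.

Let $D$ be a component of $G-A_t$. If $P$ fits $\sigma_t$ and $P\cap D\ne X\cap D$, then $(X\setminus D)\cup(P\cap D)$ is a feasible solution by (E), and it differs from $X$. Hence $w(P\cap D)<w(X\cap D)$. This gives two facts.

1. Once $P_t$ agrees with $X$ on $D$, it does so forever.
2. If the rule considers $(\sigma_t,D,\tau)$ while $P_\tau$ agrees with $X$ on $D$, then afterwards $P_t$ agrees with $X$ on $D$. Indeed, the proposed set $(P_t\setminus D)\cup(X\cap D)$ fits $\sigma_t$ by (E), and it is heavier than $P_t$ unless it equals $P_t$.

Root $\mathcal T$, and let $V_t$ be the union of the bags in the subtree rooted at $t$. We prove by induction on $h$ that, if $t$ has height $h$, then $P_t$ agrees with $X$ on $V_t$ from the end of round $h$ onwards. Leaves have height $0$, and round $0$ is the initialization.

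For a leaf, $V_t=\Omega_t\subseteq A_t$, so the claim holds. Otherwise, let $D$ be a component of $G-A_t$ that meets $V_t$. It is connected and avoids $\Omega_t$, so by (T1) it lies in $V_s$ for some child $s$ of $t$. By induction, $P_s$ agrees with $X$ on $D$ throughout round $h$. By facts 1 and 2 with $\tau=\sigma_s$, the set $P_t$ agrees with $X$ on $D$ from the end of that round onwards. These components together with $A_t$ cover $V_t$, which completes the induction.

The root has height less than $n$, and its subtree covers $V$. So after $n$ rounds its stored set is $X$. Every stored set induces a graph of treewidth less than $k$, so the algorithm outputs $X$. ∎
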